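# Difference Fay Identities Characterize the Pfaff–Toda Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki derived six difference Fay identities from the bilinear equation of the Pfaff–Toda hierarchy and conjectured that they recover the hierarchy. We prove this and find all subsets of the six that suffice. There are eight minimal subsets, each with four members. The two identities that mix the two sets of times already imply the hierarchy up to a factor $f(t)g(\bar t)$, unless the tau function is a product. The equivalence and the result on mixed identities are proved for the DKP hierarchy with any number $M\ge2$ of components. For tau functions that vanish at some lattice sites, the four-point Hirota–Miwa identities imply the hierarchy exactly when the support is connected.

## 1 Introduction

The Pfaff–Toda hierarchy is a Toda-type extension of the DKP hierarchy of Jimbo and Miwa [1]. It originates in the work of Willox [2]. Takasaki [3] constructed its auxiliary linear problem and obtained six difference Fay identities, labelled 1a), 1b), …, 3b). He showed that they encode the linear equations for the continuous times. He conjectured that they also imply the linear equation for the discrete time $r$, which would make them equivalent to the whole hierarchy [3, Section 6].

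Equivalences of this kind are known for the KP hierarchy [4], the Toda hierarchy [5], the modified KP and BKP hierarchies [6], and the two-component BKP hierarchy [7]. Savchenko and Zabrodin [8, 9, 10] introduced the $N$-component Pfaff–Toda hierarchy and identified it with the $2N$-component DKP hierarchy. They derived its four-point Hirota–Miwa relations and their two-parameter degenerations, and they reduced its dispersionless limit to one equation in elliptic functions. We know of no earlier proof that the four-point or two-parameter identities imply the bilinear equation of these hierarchies.

We obtain four results.

1. For any number of components, the bilinear equation is equivalent to the four-point identities together with connectedness of the support of $\tau$ (Theorem 3).
2. If no $\tau(n,\cdot)$ is zero, the two-parameter identities suffice (Theorem 6). For two components this proves Takasaki's conjecture.
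3. The mixed identities alone determine the hierarchy up to a gauge factor, apart from product solutions (Theorem 8).
4. A subset of Takasaki's six identities suffices if and only if it has at least four members, including 3a), one of 1a), 1b), and one of 2a), 2b) (Theorem 11). The same criterion holds for the dispersionless Hirota equations.

Passing to Miwa variables and using Pfaffian identities follows Shigyo's treatment of the BKP hierarchy [6]. Our additional tool is the classical linear syzygy among the ten quadrics of pure spinors in ten dimensions. We combine it with orders of vanishing in the spectral parameters.

Section 2 rewrites the bilinear equation as Wick relations on cubes. Sections 3, 4 and 5 prove the first three results. Section 6 treats minimal subsets and the dispersionless limit.

## 2 Bilinear equations

### 2.1 Bilinear equation of contour integral type

The variables are $x=(n,t)$, where $n\in\mathbf Z^M$, $t=(t^1,\dots,t^M)$ and $t^\alpha=(t^\alpha_1,t^\alpha_2,\dots)$. We call $x$ even or odd according to the parity of $\sum_\alpha n_\alpha$. Throughout, $\tau(x)$ is a family of formal power series in $\mathbf C[[t]]$ indexed by the even sites $n$. Divisions take place in fields of fractions.

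A *point* $p=(\alpha,u)$ consists of a component and a parameter. It acts by
$$x+p=(n+e_\alpha,\ t+[u]_\alpha),$$
where $[u]_\alpha$ adds $(u,u^2/2,u^3/3,\dots)$ to $t^\alpha$. We put $o_\alpha=(\alpha,0)$ and $\xi(t^\alpha,z)=\sum_k t^\alpha_kz^k$.

The $M$-component DKP hierarchy [11], in the conventions of [9], is the equation
$$\sum_{\alpha=1}^M(-1)^{\sum_{\beta>\alpha}(n_\beta-n'_\beta)}\big(I_\alpha(x,x')+I_\alpha(x',x)\big)=0\tag{2.1}$$
for all odd $x,x'$. Here
$$I_\alpha(x,x')=\oint\frac{dz}{2\pi i}\,z^{n_\alpha-n'_\alpha-2}e^{\xi(t^\alpha-t'^\alpha,z)}\,\tau\big(x-(\alpha,z^{-1})\big)\,\tau\big(x'+(\alpha,z^{-1})\big),$$
and the integral extracts the coefficient of $z^{-1}$.

For $M=2$, put
$$\tau^{\rm PT}(s,r,t,\bar t)=(-1)^{n_2(n_2-1)/2}\,\tau(n,t^1,t^2),\qquad n=(s+r,\ r-s),\quad (t^1,t^2)=(t,\bar t).\tag{2.2}$$
This turns (2.1) into the symmetric form of the Pfaff–Toda bilinear equation in [3, Section 2.1]. The case $M=2N$ is the $N$-component Pfaff–Toda hierarchy [9, Section 2.2].

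### 2.2 Wick relations

Define the antisymmetric function
$$E\big((\alpha,u),(\beta,v)\big)=\begin{cases}u-v,&\alpha=\beta,\\-1,&\alpha<\beta,\\1,&\alpha>\beta.\end{cases}$$
A *cube* consists of a base $x$ and an ordered list of points $p_1,\dots,p_k$, called its directions. Their parameters are independent variables, except that each $o_\alpha$ may occur once.

The vertices of the cube are the subsets $S$ of the directions. Write $p_S=\sum_{i\in S}p_i$, and give $S$ the parity of $x+p_S$. On even vertices set
$$f_S=E_S\,\tau(x+p_S),\qquad E_S=\prod_{i<j,\ i,j\in S}E(p_i,p_j).$$
For an odd vertex $A$ and a set $J=\{j_1<\dots<j_{2m}\}$, put
$$W(A;J)=\sum_{l=1}^{2m}(-1)^l f_{A\triangle j_l}\,f_{A\triangle J\triangle j_l},\tag{2.3}$$
where $\triangle$ is the symmetric difference. The equations $W(A;J)=0$ are the *Wick relations*.

Multiplying $f_S$ by $\kappa\prod_{i\in S}\kappa_i$, with nonzero factors, multiplies all terms of (2.3) by one common factor. The restriction of $f$ to a face differs in just this way from the array of that face regarded as a cube. So we may identify faces with cubes.

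The next proposition is known in substance [9, 10]. We include a proof to fix the signs.

**Proposition 1.** *Equation (2.1) holds if and only if all Wick relations hold on all cubes with independent parameters.*

*Proof.* Substitute $x=y+p_A$ and $x'=y+p_B$, where $A$ and $B$ are disjoint and $J=A\cup B$. Let $A_\alpha,B_\alpha$ be their parts in component $\alpha$. With $u=z^{-1}$,
$$z^{n_\alpha-n'_\alpha}e^{\xi(t^\alpha-t'^\alpha,z)}=\prod_{j\in B_\alpha}(u-u_j)\Big/\prod_{j\in A_\alpha}(u-u_j).$$
Hence $I_\alpha(x,x')$ is a sum of residues at $u=u_i$, $i\in A_\alpha$. The sign in (2.1) supplies the factors $E(p_i,p_j)$ from the other components. The left side of (2.1) therefore becomes
$$\sum_{i\in A}\frac{\prod_{j\in B}E(p_i,p_j)}{\prod_{j\in A\setminus i}E(p_i,p_j)}\,\tau(y+p_{A\setminus i})\,\tau(y+p_{B\cup i})+(A\leftrightarrow B)=-\frac{W(A;J)}{E_AE_B}.\tag{2.4}$$
This proves one implication.

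Conversely, fix odd $n,n'$ and an integer $d$. Choose $A,B$ with $|A_\alpha|,|B_\alpha|\ge d$ and $|A_\alpha|-|B_\alpha|=n_\alpha-n'_\alpha$, and take $y$ with zero times. By (2.4), the left side of (2.1) vanishes when the times are replaced by normalized power sums of the parameters. The first $d$ power sums in at least $d$ variables are algebraically independent. So the part of weight $d$ vanishes, where $t_k^\alpha$ and $t'^\alpha_k$ have weight $k$. ∎

Formula (2.4) also shows that reordering the directions changes $W$ at most by a sign.

## 3 Four-point identities

On a four-dimensional cube with directions $p,p',a,b$, all relations with $|J|=4$ agree up to sign. They read $Q^0+Q^1=0$, where
$$\begin{aligned}&Q^0=f_\emptyset f_{pp'ab}-f_{ab}f_{pp'},&&Q^1=f_{pa}f_{p'b}-f_{pb}f_{p'a}&&\text{(even base)},\\&Q^0=f_af_{pp'b}-f_bf_{pp'a},&&Q^1=f_pf_{p'ab}-f_{p'}f_{pab}&&\text{(odd base)}.\end{aligned}\tag{3.1}$$
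We call $Q^0+Q^1$ the *quadric* of the cube. Its vanishing for four independent parameters, all components and all bases gives the *four-point identities* of [8, 9].

We use one published fact [12]: the principal Pfaffians $\operatorname{Pf}(a_{ij})_{i,j\in S}$ of a skew-symmetric matrix satisfy all Wick relations.

Call two even vertices *adjacent* if they differ in two elements. Four-term Wick relations are known to suffice when the support is an even delta-matroid (see [13]). We need the following version, which assumes only connectedness.

**Lemma 2.** *Let $f$ be any field-valued array on the even vertices of a cube.*

*(i) If $f$ satisfies all Wick relations, its support is connected.*

*(ii) Suppose that $f$ satisfies the relations with $|J|=4$, and let $\Gamma$ be a connected component of its support. Then $f\cdot1_\Gamma$ satisfies all Wick relations.*

*Proof.* (i) Let $S\ne S'$ lie in the support, and take $i\in J=S\triangle S'$. The relation $W(S\triangle i;J)=0$ contains the nonzero term $f_Sf_{S'}$, so it contains another nonzero term. Thus $f_{S\triangle i\triangle j}\ne0$ for some $j\in J\setminus i$. This neighbour of $S$ is closer to $S'$, and induction applies.

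(ii) The relations are invariant under $S\mapsto S\triangle S_0$, so assume $\emptyset\in\Gamma$. Put
$$g_S=f_\emptyset\operatorname{Pf}(f_{ij}/f_\emptyset)_{i,j\in S},\tag{3.2}$$
with the entries for $i<j$ extended antisymmetrically. Call $S\in\operatorname{supp}g$ *good* if $f=g$ at $S$ and at all its neighbours. The empty set is good.

Let $S$ be good. For $|J|=4$, a four-term relation expresses $f_{S\triangle J}$ through $f_S\ne0$ and the values at neighbours of $S$. The same formula holds for $g$. Hence every neighbour of $S$ in $\operatorname{supp}g$ is good.

By (i), all of $\operatorname{supp}g$ is good. So $f=g$ on $\operatorname{supp}g$, and $f=0$ at the neighbouring vertices outside it. Thus $g=f\cdot1_\Gamma$. ∎

The *support* of $\tau$ is the set $\Sigma$ of sites $n$ with $\tau(n,\cdot)\ne0$. Two sites are adjacent if $\sum_\alpha|n_\alpha-n'_\alpha|=2$.

**Theorem 3.** *For any $M\ge1$, equation (2.1) holds if and only if $\tau$ satisfies the four-point identities and $\Sigma$ is connected.*

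*Proof.* The vertices of a cube project onto a box in $\mathbf Z^M$, and $f_S\neq0$ exactly when $S$ lies over $\Sigma$. Adjacent vertices lie over equal or adjacent sites. Any two sites lie in such a box. So necessity follows from Proposition 1 and Lemma 2(i).

For sufficiency, take any cube. Choose a finite connected set $\Sigma_0\subset\Sigma$ containing all sites of $\Sigma$ in its box. Add directions with new parameters and move the base backwards, so that the cube becomes a face of a cube whose box contains $\Sigma_0$.

The vertices over one site are connected by exchanging directions of the same component. Over two adjacent sites of the box there are adjacent vertices. Therefore all vertices over $\Sigma_0$ lie in one component $\Gamma$ of $\operatorname{supp}f$. On the original face we have $f=f\cdot1_\Gamma$. Lemma 2(ii) and Proposition 1 finish the proof. ∎

Connectedness is not automatic. For $M=1$, take $\tau(0)=\tau(6)=1$ and $\tau(n)=0$ otherwise. This satisfies the four-point identities, since no term couples the two sites. It does not satisfy (2.1).

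## 4 Difference Fay identities

### 4.1 Pure and mixed identities

From now on $M\ge2$. A *difference Fay identity* is the vanishing of the quadric of a cube with directions $p,p',o_\alpha,o_\beta$, where $\alpha\ne\beta$. It is *pure* if $p$ and $p'$ have the same component, and *mixed* otherwise.

We indicate shifts by subscripts and abbreviate $o_\alpha$ to $\alpha$. For example, $\tau_{p\alpha}=\tau(x+p+o_\alpha)$. For $p=(\alpha,u)$ and $p'=(\alpha,v)$, the pure identities with odd and even base are
$$(u-v)(\tau_\alpha\tau_{pp'\beta}-uv\,\tau_\beta\tau_{pp'\alpha})=u\,\tau_{p'}\tau_{p\alpha\beta}-v\,\tau_p\tau_{p'\alpha\beta},\tag{4.1}$$
$$(u-v)(\tau_{pp'}\tau_{\alpha\beta}-uv\,\tau\,\tau_{pp'\alpha\beta})=u\,\tau_{p\alpha}\tau_{p'\beta}-v\,\tau_{p\beta}\tau_{p'\alpha}.\tag{4.2}$$
In both, the quotient of the right side by the left side is $-Q^1/Q^0$. For $M=2$, $p=(1,u)$ and $q=(2,w)$, the mixed identities with odd and even base are
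$$u(\tau_2\tau_{pq1}-\tau_q\tau_{p12})=w(\tau_p\tau_{q12}-\tau_1\tau_{pq2}),\tag{4.3}$$
$$\tau_{p2}\tau_{q1}-\tau_{pq}\tau_{12}=uw(\tau\,\tau_{pq12}-\tau_{p1}\tau_{q2}).\tag{4.4}$$

Under (2.2) these are exactly the six identities of [3, Section 4.1], as follows.

| Identity in [3] | Equation | Parameters | Base site |
|---|---|---|---|
| 1a) | (4.1), $\alpha=1$ | $u=\lambda^{-1}$, $v=\mu^{-1}$ | $n-e_2$ |
| 1b) | (4.2), $\alpha=1$ | $u=\lambda^{-1}$, $v=\mu^{-1}$ | $n$ |
| 2a) | (4.1), $\alpha=2$ | $u=\lambda$, $v=\mu$ | $n-e_2$ |
| 2b) | (4.2), $\alpha=2$ | $u=\lambda$, $v=\mu$ | $n+e_1-e_2$ |
| 3a) | (4.3) | $u=\lambda^{-1}$, $w=\mu$ | $n-e_2$ |
| 3b) | (4.4) | $u=\lambda^{-1}$, $w=\mu$ | $n$ |

We say that $\tau$ has *full support* if $\tau(n,\cdot)\ne0$ for every even $n$.

### 4.2 Five-dimensional cubes

A five-dimensional cube has ten facets. For each direction $i$ there are two *$i$-facets*: the lower one, $i\notin S$, and the upper one, $i\in S$. We say that a facet *holds* if its quadric vanishes.

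**Lemma 4.** *For any array $f$ on a five-dimensional cube and any odd vertex $A$,*
$$\sum_{i=1}^5(-1)^if_{A\triangle i}\,W\big(A;\{1,\dots,5\}\setminus i\big)=0.\tag{4.5}$$

*Proof.* For $i<j$, the monomial $f_{A\triangle i}f_{A\triangle j}f_{A\triangle(\{1,\dots,5\}\setminus\{i,j\})}$ occurs twice, with signs $(-1)^{i+j-1}$ and $(-1)^{i+j}$. ∎

Thus the quadrics of the five facets through $A$ satisfy a linear relation. In particular, if $f$ has no zeros and four of these facets hold, so does the fifth.

**Lemma 5.** *Let $\tau$ have full support. Consider a cube with directions $p,p',o_\alpha,o_\beta,q$, where $p=(\alpha,u)$, $\beta\ne\alpha$, and $p,p',q$ have independent parameters. Let $f$ be its array, possibly multiplied by a factor $\kappa\ne0$ at all vertices containing both $p$ and $p'$. If both $p$-facets, both $p'$-facets and one $q$-facet hold, then all ten facets hold.*

*Proof.* Let $A$ be an odd vertex of the given $q$-facet, and put $A'=A\triangle\{p,p'\}$. These two vertices lie in the same $q$-facet, the same $o_\alpha$-facet and the same $o_\beta$-facet. Let $X$ and $Y$ be the quadrics of the last two. By (4.5),
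$$f_{A\triangle o_\alpha}X=\pm f_{A\triangle o_\beta}Y,\qquad f_{A'\triangle o_\alpha}X=\pm f_{A'\triangle o_\beta}Y.$$
Unless $X=Y=0$, the ratios $f_{A\triangle o_\alpha}/f_{A\triangle o_\beta}$ and $f_{A'\triangle o_\alpha}/f_{A'\triangle o_\beta}$ agree up to sign. The factor $\kappa$ cancels in both.

The order in $u$ of $E_S\tau(x+p_S)$ is $1$ if $S\supset\{p,o_\alpha\}$, and $0$ otherwise. Exactly one of $A,A'$ contains $p$. So one ratio has order $\pm1$ and the other has order $0$. Hence $X=Y=0$.

Every $o_\alpha$-facet and every $o_\beta$-facet contains such a vertex $A$, so these four facets hold. The last facet holds by (4.5). ∎

### 4.3 Equivalence with the bilinear equation

**Theorem 6.** *Let $M\ge2$ and let $\tau$ have full support. Then the difference Fay identities are equivalent to (2.1).*

*Proof.* The Fay identities are specializations of the four-point identities, so they follow from (2.1).

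Conversely, let $p,p',q$ have independent parameters and arbitrary components. Let $\alpha$ be the component of $p$, and take any $\beta\ne\alpha$. In the cube of Lemma 5, the $p$-, $p'$- and $q$-facets are Fay identities. Hence the other four facets hold. Since $\beta$ was arbitrary, the quadric of $(p,p',q,o_1)$ vanishes at every base.

Now take directions $p_1,p_2,p_3,p_4,o_1$. All the $p_i$-facets hold by the first step. By (4.5), the $o_1$-facets hold as well. These are the four-point identities, and Theorem 3 applies. ∎

For $M=2$ this proves the conjecture of [3]. In particular, the six identities imply the linear equation in $r$, which is derived from the bilinear equation in [3, Sections 3.2 and 3.4].

Full support cannot be weakened to connected support here. Let $\tau$ be supported at one site and equal to $f(t^1)g(t^2)$ there. This satisfies (4.1)–(4.4) for all $f$ and $g$, whereas (2.1) forces KP equations on them.

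## 5 Mixed identities

### 5.1 Product solutions and gauge factors

In this section $\tau$ is *invertible*, meaning that $\tau(n,0)\ne0$ for all even $n$.

The mixed identities are invariant under $\tau\mapsto e^{\varphi(t^\alpha)}\tau$, because all terms of such an identity acquire the same factor. We say that $\tau$ *splits at $\alpha$* if
$$\tau=a(n_\alpha,t^\alpha)\,b(\hat n,\hat t),$$
where hats denote the variables of the other components. For $M=2$, every such product makes both sides of (4.3) and (4.4) vanish. We shall see that gauge factors and products are the only obstructions to recovering the hierarchy.

Fix $\alpha\ne\beta$. For $q=(\gamma,w)$ with $\gamma\ne\alpha$, and for even $y$, put
$$R_q(y)=\tau(y+o_\beta+q)/\tau(y).$$
The *level* of $y$ is its coordinate $n_\alpha$. Note that a series which is invariant under $t\mapsto t+[u]_\alpha$ is independent of $t^\alpha$.

**Lemma 7.** *Suppose that $\tau$ satisfies the mixed identities and does not split at $\alpha$. Then on every level some $R_q(y)$ depends on $t^\alpha$.*

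*Proof.* Suppose that all $R_q(y)$ on level $j$ are independent of $t^\alpha$. Apply the mixed identity with directions $p=(\alpha,u),o_\alpha,o_\beta,q$ at an even base $x$ of level $j-1$. In the notation (3.1),
$$Q^1=\pm(\tau_{p\beta}\tau_{\alpha q}-\tau_{pq}\tau_{\alpha\beta}),\qquad Q^0=uE(o_\beta,q)(\tau\,\tau_{p\alpha\beta q}-\tau_{\beta q}\tau_{p\alpha}).$$
The ratio $\tau_{\alpha q}/\tau_{\alpha\beta}$ equals $R_q(y)/R_{o_\beta}(y)$ at $y=x+o_\alpha-o_\beta$, which has level $j$. So it is independent of $t^\alpha$, and $Q^1=0$. Then $Q^0=0$, which says
$$R_q(x+p+o_\alpha)=R_q(x).$$
The right side does not contain $u$. Therefore $R_q(x+2o_\alpha)=R_q(x)$, and both are independent of $t^\alpha$.

The assumption thus passes to levels $j\pm1$, and hence to all levels. It follows that $R_q$ depends only on $(\hat n,\hat t)$ and $q$.

Let $b(\hat n,\hat t)$ be the value of $\tau$ at $t^\alpha=0$ and $n_\alpha\in\{0,1\}$, chosen so that the site is even. Then $\tau/b$ is invariant under all shifts $o_\beta+q$. The vectors $e_\beta+e_\gamma$, $\gamma\ne\alpha$, generate the lattice of even $\hat n$. So $\tau/b$ depends only on $(n_\alpha,t^\alpha)$, a contradiction. ∎

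### 5.2 Reconstruction of the hierarchy

**Theorem 8.** *Let $\tau$ be invertible, satisfy the mixed identities, and split at no component. Then there are $\varphi_\alpha\in\mathbf C[[t^\alpha]]$ such that $\exp\big(\sum_\alpha\varphi_\alpha\big)\tau$ satisfies (2.1).*

*Proof.* Fix $\alpha\ne\beta$, $p=(\alpha,u)$ and $p'=(\alpha,v)$. For the directions $p,p',o_\alpha,o_\beta$ and a base $x$ of either parity, define
$$c(x;u,v)=-Q^1/Q^0.$$
By (4.1) and (4.2), this is symmetric in $u,v$ and belongs to $1+uv\,\mathbf C[[t,u,v]]$. We shall remove $c$ by a gauge factor.

*Step 1: $c$ depends only on $t^\alpha,u,v$.* Take $q=(\gamma,w)$ with $\gamma\ne\alpha$, and apply Lemma 5 with $\kappa=c(x;u,v)$. The $p$- and $p'$-facets are mixed identities, and the rescaling preserves them. The lower $q$-facet holds by the choice of $\kappa$. Therefore
$$c(x;u,v)\,Q^0+Q^1=0\tag{5.1}$$
on all six facets that have both $p$ and $p'$ as directions.

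The upper $q$-facet gives $c(x+q)=c(x)$. Setting $w=0$ shows that $c$ is independent of $n_\gamma$. It is then also independent of $t^\gamma$.

Next choose $y$ and $q$ as in Lemma 7, on any given level, and put $x=y-o_\alpha$. The cube with base $x$ and directions $p,p',o_\beta,q$ has
$$Q^1=\pm E(o_\beta,q)\,\tau_p\tau_{p'}\big(R_q(x+p')-R_q(x+p)\big)\ne0.$$
It is a facet of the five-dimensional cubes based at $x$ and at $x-o_\alpha$. So (5.1) gives $c(x)=c(x-o_\alpha)$. As the level was arbitrary, $c$ is independent of $n_\alpha$.

*Step 2: a cocycle condition.* Let $p_i=(\alpha,u_i)$ for $i=1,2,3$. For $\{i,j,k\}=\{1,2,3\}$ put
$$c_{ij}=c(t^\alpha;u_i,u_j),\qquad c'_{ij}=c(t^\alpha+[u_k];u_i,u_j).$$
We claim that
$$c'_{12}/c_{12}=c'_{13}/c_{13}=c'_{23}/c_{23}.\tag{5.2}$$

Choose $y,q$ as in Lemma 7. Take the cube with even base $x=y-2o_\alpha$ and directions $p_1,p_2,p_3,o_\alpha,o_\beta,q$. For $I\subset\{1,2,3\}$, let $F_I$ be the vector of the four values $f_{I\cup T}$, where $T\subset\{o_\alpha,o_\beta,q\}$ and $|I|+|T|$ is even. We need two nondegeneracy properties.

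(a) *The vectors $F_1,F_2,F_3$ are linearly independent.* Up to nonzero factors independent of $u_i$, three entries of $F_i$ are the series
$$u\,\tau_{p\alpha},\qquad\tau_{p\beta},\qquad u\,\tau_{p\alpha\beta q}$$
evaluated at $u=u_i$. Consider a linear relation among these series with coefficients independent of $u$. Setting $u=0$ shows that $\tau_{p\beta}$ does not occur. A nontrivial relation would then make $R_q(x+p+o_\alpha)$ independent of $u$, contrary to the choice of $y$. So the three series are independent. Their determinant at $u_1,u_2,u_3$ is nonzero, because its coefficients are the $3\times3$ minors of their coefficient matrix.

(b) *The vector $F_{123}$ is not proportional to any $F_k$.* Up to a nonzero factor, one minor of this pair is the left side of (4.1) at base $x+p_k$. That is nonzero.

Replace each $F_{ij}$ by $c_{ij}F_{ij}$. By (5.1), the new array satisfies the four-term relations on each of the three lower faces $k\notin S$. Let $g$ be the Pfaffian array (3.2) built from its values on vertices of size at most two. Then $g$ agrees with the new array on those three faces, since their even vertices have size at most four. Denote by $G$ the vector of values of $g$ for $I=\{1,2,3\}$.

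On the upper face $k\in S$, the vectors $F_k,F_{ik},F_{jk},c'_{ij}F_{123}$ satisfy the four-term relations, again by (5.1). Rescaling the directions $i$ and $j$ shows that the same is true of
$$F_k,\quad c_{ik}F_{ik},\quad c_{jk}F_{jk},\quad\lambda_kF_{123},\qquad\text{where }\lambda_k=c'_{ij}c_{ik}c_{jk}.$$
The array $g$ has the same first three vectors, and $G$ as the fourth. Subtract the six relations in which both $i$ and $j$ are directions. By (3.1), the differences are the six minors of the pair $F_k$, $\lambda_kF_{123}-G$. Hence
$$\lambda_kF_{123}-G=\mu_kF_k\qquad(k=1,2,3)\tag{5.3}$$
for some scalars $\mu_k$.

Eliminating $F_{123}$ and $G$ gives $\sum_{\rm cyclic}(\lambda_i-\lambda_j)\mu_kF_k=0$. If $\lambda_i\ne\lambda_j$, then (a) gives $\mu_k=0$. In that case (5.3) yields
$$(\lambda_i-\lambda_k)F_{123}=\mu_iF_i,\qquad(\lambda_j-\lambda_k)F_{123}=\mu_jF_j.$$
By (b), $\lambda_i=\lambda_k=\lambda_j$, a contradiction. So all $\lambda_k$ are equal. Dividing them by $c_{12}c_{13}c_{23}$ proves (5.2).

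*Step 3: integration.* Let $\Delta(u)=\sum_{k\ge1}\delta_ku^k$ be the shift by $[u]_\alpha$ minus the identity. The operators $\delta_k$ freely generate the ring $\mathbf C[\partial_{t^\alpha_1},\partial_{t^\alpha_2},\dots]$. The pairing $(P,\varphi)\mapsto(P\varphi)(0)$ identifies $\mathbf C[[t^\alpha]]$ with the full dual of this ring.

Write $\log c=\sum_{i,j\ge1}\gamma_{ij}u^iv^j$. Then $\gamma_{ij}$ is symmetric, and (5.2) says that $\delta_k\gamma_{ij}$ is totally symmetric. Hence the rule
$$1\mapsto0,\qquad\delta_i\mapsto0,\qquad\delta_i\delta_jP\mapsto(P\gamma_{ij})(0)$$
is well defined on monomials in the $\delta_k$. It determines a series $\varphi_\alpha$ with $\Delta(u)\Delta(v)\varphi_\alpha=\log c$.

Multiplying $\tau$ by $e^{\varphi_\alpha}$ multiplies $c$ by $e^{-\Delta(u)\Delta(v)\varphi_\alpha}$. So the new $c$ equals $1$.

*Step 4: the remaining identities.* Setting $w=0$ in (5.1) now gives the pure identities for $(p,p',o_\alpha,o_\gamma)$, for every $\gamma\ne\alpha$. Thus $c=1$ for every choice of $\beta$. A second use of (5.1) gives the identities for $(p,p',o_\beta,o_\gamma)$ with $\beta,\gamma\ne\alpha$.

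The factor $e^{\varphi_\alpha}$ does not affect the pure identities in other components, nor the splitting hypothesis. We may therefore treat each $\alpha$ in turn and apply Theorem 6. ∎

**Corollary 9.** *An invertible function $\tau^{\rm PT}$ satisfies 3a) and 3b) if and only if at least one of the following holds:*

*(i) it has the form $a(s+r,t)\,b(r-s,\bar t)$;*

*(ii) it is $f(t)g(\bar t)$ times a solution of the Pfaff–Toda hierarchy, with $f$ and $g$ invertible.*

## 6 Minimal sets of identities

In this section $M=2$.

### 6.1 Implications among the six identities

**Proposition 10.** *Let $\tau$ have full support.*

*(i) If 3a) and 3b) hold, then 1a) is equivalent to 1b), and 2a) is equivalent to 2b).*

*(ii) Identity 3b) follows from 1a), 1b), 3a). It also follows from 2a), 2b), 3a).*

*Proof.* Let $\{\alpha,\beta\}=\{1,2\}$. Use the directions $p=(\alpha,u)$, $p'=(\alpha,v)$, $o_\alpha$, $o_\beta$, $q=(\beta,w)$.

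(i) The $p$- and $p'$-facets are mixed identities. The two $q$-facets are pure identities of opposite parity. By Lemma 5, each $q$-facet implies the other.

(ii) Take an even base. By hypothesis, both $q$-facets hold, as do the upper $p$-facet and the upper $p'$-facet.

The difference of the two sides of (4.4) vanishes when either parameter is zero. So we can write the quadrics of the lower $p'$-facet and the lower $p$-facet as $u\,e(u,w)$ and $v\,e(v,w)$, with $e\in\mathbf C[[t,u,w]]$. Let $X$ and $Y$ be the quadrics of the lower $o_\alpha$-facet and the lower $o_\beta$-facet.

Apply (4.5) at the vertices $\{p,p',q\}$, $\{p\}$ and $\{p'\}$. This gives
$$uv\,\tau_{pp'q\alpha}X=\pm w\,\tau_{pp'q\beta}Y,$$
$$f_{pp'}\,u\,e(u,w)=\pm u\,\tau_{p\alpha}X\pm\tau_{p\beta}Y,\qquad f_{pp'}\,v\,e(v,w)=\pm v\,\tau_{p'\alpha}X\pm\tau_{p'\beta}Y.$$
Eliminating $X$ and $Y$, we obtain
$$e(u,w)\big(\pm w\,\tau_{p'\alpha}\tau_{pp'q\beta}\pm u\,\tau_{p'\beta}\tau_{pp'q\alpha}\big)=e(v,w)\big(\pm w\,\tau_{p\alpha}\tau_{pp'q\beta}\pm v\,\tau_{p\beta}\tau_{pp'q\alpha}\big).$$
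Suppose that $e\ne0$, and compare the parts of lowest total degree in $u,v,w$. On the left this part has positive degree in $u$, by full support. On the right it does not contain $u$. This contradiction proves $e=0$. ∎

### 6.2 Classification

**Theorem 11.** *A subset of the six difference Fay identities implies the Pfaff–Toda hierarchy for all $\tau$ of full support if and only if*

- *it contains 3a);*
- *it contains at least one of 1a), 1b) and at least one of 2a), 2b);*
- *it has at least four members.*

*Proof.* Such a subset contains a complete pair: 1a) and 1b), or 2a) and 2b), or 3a) and 3b). Proposition 10(ii) supplies 3b) if it is missing. Proposition 10(i) then supplies the rest, and Theorem 6 applies.

For necessity we use $\tau=e^\Phi$, where $\Phi$ is a quadratic form in $(n,t)$. For $p=(\alpha,u)$ put
$$\nabla_p=\partial_{n_\alpha}+\sum_{k\ge1}\frac{u^k}{k}\partial_{t^\alpha_k},\qquad K(p,q)=E(p,q)\,e^{\nabla_p\nabla_q\Phi}.$$
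Every antisymmetric kernel $K$ for which $K/E$ is an invertible power series arises from some $\Phi$. Up to a factor $\kappa\prod_{i\in S}\kappa_i$, we have $f_S=\prod_{i<j}K(p_i,p_j)$.

Take $K(o_1,o_2)=-1$, and write $a_i=K(p_i,o_1)$ and $b_i=K(p_i,o_2)$. By (3.1), the odd and even Fay identities become
$$K(p_1,p_2)(b_1b_2-a_1a_2)=a_2b_2-a_1b_1,\tag{6.1}$$
$$K(p_1,p_2)(1-a_1a_2b_1b_2)=a_2b_1-a_1b_2.\tag{6.2}$$
Cross-multiplication shows that these give the same value of $K$ exactly when
$$V(p_1)=V(p_2),\qquad V=\frac{(1-a^2)(1-b^2)}{ab}.\tag{6.3}$$
The level curves of $V$ are the elliptic curves found in [3], in the form used in [10].

Prescribe $(a,b)=(u,-B(u))$ on component 1 and $(a,b)=(C(w),w)$ on component 2, where $B(0)=C(0)=1$. Then (6.2) defines an admissible kernel for every pair of components. Equation (6.1) does so when the two components coincide. In each case, setting one parameter to zero returns the prescribed values. There are three kinds of counterexample.

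*Both 1a) and 1b) omitted.* Take $B=C=1$, so that $V=0$, and define $K$ by (6.2). On component 1, replace the resulting kernel $(u-v)/(1-uv)$ by $u-v$. Exactly 1a) and 1b) fail. Making this replacement on component 2 instead handles 2a) and 2b).

*Identity 3a) omitted.* Take $C=1$, and let $B$ be the power series with $B(0)=1$ and $(1-u^2)(B^2-1)=uB$. Then $V=1$ on component 1 and $V=0$ on component 2. Define $K$ by (6.2). By (6.3), exactly 3a) fails.

*Only 3a) and one identity from each pure pair retained.* Take $B=1+u$ and $C=1-w$. The mixed equation (6.1) has the admissible solution $K=-(1+u-w)$. On each component, define $K$ by the retained identity. The three retained identities then hold. But $V=(1-u)(2+u)$ on component 1 is not constant, so 1a) and 1b) cannot both hold.

In each case one of the six identities fails, so (2.1) fails. These cases cover all subsets excluded by the theorem. ∎

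There are thus eight minimal subsets. Four contain 3b), two contain both 1a) and 1b), and two contain both 2a) and 2b).

### 6.3 Dispersionless limit

The six dispersionless Hirota equations of [3, Section 5.1] are the limits of the six identities when the rescaled tau function behaves as $\exp(\hbar^{-2}F+O(\hbar^{-1}))$. They involve only the Hessian of $F$.

**Corollary 12.** *A subset of the six dispersionless Hirota equations implies all six if and only if it satisfies the conditions of Theorem 11.*

*Proof.* Fix a point, and let $\Phi$ be the quadratic Taylor term of $F$ there. The limit of the ratio of two tau-function products in an identity equals the same ratio computed for $\tau^{\rm PT}=e^\Phi$. So a dispersionless equation holds at that point exactly when $e^\Phi$ satisfies the corresponding Fay identity. Sufficiency now follows from Theorem 11.

The counterexamples in that theorem give quadratic functions $F$, since the sign in (2.2) is itself the exponential of a quadratic polynomial. This proves necessity. ∎

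## 7 Conclusion

The Pfaff–Toda hierarchy can be defined by its difference Fay identities, and four suitably chosen ones are enough. Apart from product solutions, the two mixed identities carry all the dynamics, and the pure identities only fix a gauge.

Two questions remain. For tau functions that vanish at some sites, Theorem 3 gives an exact criterion using four parameters, but we have not determined the supports for which two parameters suffice. For $M\ge3$, we have not classified the minimal sets of identities.
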